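\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\xo}{X_o}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\CPSH}{\mathrm{CPSH}}
\newcommand{\dCPSH}{\mathrm{dCPSH}}
\newcommand{\NPSH}{\mathrm{NPSH}}
\newcommand{\CR}{\mathcal R}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CS}{\mathcal S}
\newcommand{\CU}{\mathcal U}
\DeclareMathOperator{\dist}{dist}
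\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}
\title[A Calabi--Yau theorem for tropical hypersurfaces]{A Calabi--Yau theorem for tropical hypersurfaces\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amini, Piquerez and Wu solved the tropical Monge--Amp\`ere equation on varieties that are locally a product of a matroidal curve and a vector space. They also showed that locally convex solutions need not exist in general, already on the standard tropical plane. We enlarge the class of potentials, without changing it where their existence theorem applies, and prove existence and uniqueness for every compactly supported measure whenever the local fans satisfy a Khovanskii--Teissier inequality. We establish this inequality for all tropical hypersurfaces, of any dimension and with arbitrary singularities. The result does not extend to codimension two: it fails on the Bergman fan of the graph $K_{2,3}$.
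\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Calabi--Yau theorem prescribes the volume form of a K\"ahler metric in a given class. It has a real counterpart, going back to Minkowski and Alexandrov, and a non-Archimedean one, due to Boucksom, Favre and Jonsson \cite{BFJ15}. In this paper we prove a counterpart for a class of tropical varieties that contains all tropical hypersurfaces.

We work in the framework of Amini, Piquerez and Wu \cite{APW}. Let $X$ be a compact prek\"ahler tropical variety of dimension $d\ge1$ with open part $\xo$, and let $\omega$ be a semipositive form on $X$. A continuous function is \emph{locally convex} if it has a local affine support at every point. The space $\CPSH_\omega(X)$ consists of the continuous $\varphi$ such that $\varphi+h$ is locally convex for every local potential $h$ of $\omega$. The problem is to solve
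\begin{equation}\label{eq:MA}
\MA_\omega(\varphi)=\mu
\end{equation}
for a nonnegative measure $\mu$ of mass $\deg(\omega^d)$ with compact support in $\xo$.

Let $\CR\subset\xo$ be the set of points near which $X$ is a product $\CL\times\R^{d-1}$, where $\CL$ is a one-dimensional fan whose rays satisfy no linear relation other than balancing. For $\omega$ K\"ahler, or more generally strongly semipositive, it is proved in \cite[Thms.~B, C, D]{APW} that solutions in $\CPSH_\omega(X)$ are unique, that they exist if $\CR=\xo$, and that some measures have no solution as soon as a two-dimensional star fan satisfies a mild genericity condition. The last case includes the standard tropical plane in $\R^3$. An existence theorem for hypersurfaces therefore requires more potentials.

\subsection{Numerically convex functions}
We keep the Monge--Amp\`ere operator, and ask of the potentials only that their Monge--Amp\`ere products be positive.

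\begin{definition}\label{def:nconv}
Let $U\subset\xo$ be open. A piecewise linear (PL) function $u$ on $U$ is \emph{admissible} if the tropical cycles $u^k\cdot U$ are effective for $1\le k\le d$. A function is \emph{numerically convex} if it is locally a uniform limit of admissible functions. We denote by $\NPSH_\omega(X)$ the set of bounded functions $\varphi$ on $\xo$ such that $\varphi+h$ is numerically convex for every local potential $h$ of $\omega$.
\end{definition}

This is the largest class in which PL functions are locally dense and all the powers of $\omega+dd^c\varphi$ are positive. It contains $\CPSH_\omega(X)$, and on $\CR$ the two notions of convexity agree (Proposition~\ref{prop:compare}). Its elements extend continuously to $X$ and are psh for a larger form (Lemma~\ref{lem:embed}). Thus $\MA_\omega$ on $\NPSH_\omega(X)$ is the operator of \cite{APW}, extended by multilinearity.

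Near a point $x\in\xo$, the variety is a product $Z\times\R^{d-m}$, where $Z$ is a tropical fanfold of dimension $m$ without lineality. We call $Z$ the \emph{reduced cone} at $x$, and $m$ the \emph{depth} of $x$.

\begin{definition}\label{def:KT}
The variety \emph{is KT at $x$} if $m=0$, or if all admissible homogeneous PL functions $u_1,\dots,u_m$ on $Z$ satisfy the Khovanskii--Teissier inequality
\begin{equation}\label{eq:KT}
(u_1\cdots u_m)\ \ge\ (u_1^m)^{1/m}\cdots(u_m^m)^{1/m}.
\end{equation}
Here parentheses denote intersection numbers on $Z$. A variety is KT if it is KT at every point of its open part.
\end{definition}

The condition is empty for $m\le1$, so it holds on $\CR$.

\subsection{Tropical Monge--Amp\`ere equations}
Our first result is the following.

\begin{theoremA}[Existence and uniqueness, Section~\ref{sec:global}]
Let $X$ be a compact prek\"ahler KT tropical variety of dimension $d$, and let $\omega$ be a semipositive form with $\deg(\omega^d)>0$. For every nonnegative Radon measure $\mu$ of mass $\deg(\omega^d)$ with compact support in $\xo$, Equation~\eqref{eq:MA} has a solution $\varphi_\mu\in\NPSH_\omega(X)$, unique up to an additive constant.

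The equation has a solution in $\CPSH_\omega(X)$ if and only if $\varphi_\mu+h$ is locally convex at the points of $\xo\setminus\CR$, for local potentials $h$ of $\omega$.
\end{theoremA}

For $\CR=\xo$ this recovers \cite[Thm.~D]{APW}, without the assumption of strong semipositivity. Our second result verifies the hypothesis for hypersurfaces.

\begin{theoremB}[Hypersurfaces, Section~\ref{sec:hyp}]
A tropical variety of dimension $d$ whose open part embeds locally in $\R^{d+1}$ is KT. In particular, Theorem~A applies to every prek\"ahler compactification of every tropical hypersurface in $\R^{d+1}$.
\end{theoremB}

For instance, on a tropical Calabi--Yau hypersurface the normalized Lebesgue measure of the skeleton always has a unique solution. The measure shown in \cite[\S11.3]{APW} to have no locally convex solution is solved explicitly in Example~\ref{ex:plane}.

One might expect Theorem~A to hold on all tropical manifolds, that is, on varieties locally modeled on Bergman fans. This is false.

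\begin{theoremC}[Failure in codimension two, Section~\ref{sec:failure}]
Let $X$ be a compact prek\"ahler tropical variety whose open part is the three-dimensional Bergman fan in $\R^5$ of the graphic matroid of $K_{2,3}$. For every K\"ahler form $\omega$ on $X$, there is a finitely supported nonnegative measure on $\xo$ of mass $\deg(\omega^3)$ for which \eqref{eq:MA} has no solution in $\NPSH_\omega(X)$.
\end{theoremC}

On this variety, then, the failure found in \cite[Thm.~C]{APW} persists in the largest class of potentials.

We outline the proofs. Theorem~A rests on a local statement: a numerically convex function that cannot be increased on a compact set has zero Monge--Amp\`ere measure. A partial Legendre transform reduces this to the vertex of a fan. There we must show that a homogeneous function of positive volume can be strictly lowered within the class. We obtain the lower function by a degree argument for an obstacle problem on the link, in which \eqref{eq:KT} isolates the solutions of positive volume. For Theorem~B, we view admissible functions as classes on an ambient toric manifold. G.~Chen's numerical criterion for the deformed Hermitian--Yang--Mills equation \cite{Chen} gives representatives in a G\aa rding cone, and \eqref{eq:KT} then follows from pointwise inequalities.

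\subsection{Related work and further directions}
Besides \cite{APW}, the closest work is that of Botero, Mazzon and Pille-Schneider \cite{BMPS}. They prove existence on polyhedrally smooth curves, and in higher dimension under regularity and orthogonality hypotheses. The case $k=1$ of Definition~\ref{def:nconv} is the weakest of the convexity notions in \cite{BBS}. For Calabi--Yau hypersurfaces, globally convex solutions were found in special cases in \cite{HJMM,Li}, and they often do not exist \cite{AH}. Inequalities of type \eqref{eq:KT} for convex functions on fans are studied in \cite{Ross}; we need them on a larger cone, where they can fail even for matroids.

Several techniques below are adapted from known ones: Richberg's gluing \cite{Ric}, Kiselman's minimum principle \cite{Kis}, the convergence of monotone schemes \cite{BS}, and B\l ocki's uniqueness argument \cite{Blo03} in the form used in \cite{BFJ15,BJ}. The passage from G\aa rding's inequalities to Hodge index inequalities follows Xiao \cite{Xiao}. The obstruction in Theorem~C, a function that has an atom at a point where it is flat, is the one used in \cite[\S11]{APW}.

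We do not prove that the KT condition is necessary, and we do not know whether it holds for all stable complete intersections. When $\varphi_\mu\notin\CPSH_\omega(X)$, we make no claim relating $\varphi_\mu$ to a non-Archimedean solution.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} recalls intersection products and the results we use from \cite{APW}. Section~\ref{sec:nconv} develops the calculus of numerically convex functions, and Section~\ref{sec:maximal} proves the local statement above. Theorems A, B and C are proved in Sections~\ref{sec:global}, \ref{sec:hyp} and~\ref{sec:failure}.

\subsection{Notation and conventions}
Terminology follows \cite{APW}, and we write $dd^c$ for its operator $\boldsymbol\partial\bar{\boldsymbol\partial}$. Ambient spaces carry a Euclidean norm. In a fanfold, $B_r$ is the open ball of radius $r$ about $0$. Homogeneous means positively homogeneous of degree one. The \emph{tangent function} of $u$ at a point is its directional derivative, a homogeneous function on the local cone.

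\section{Preliminaries}\label{sec:prelim}

\subsection{Intersection products}
We allow PL functions with irrational walls, and use the product $u\cdot C$ of \cite{AR} as extended to arbitrary polyhedra in \cite{Mih}. It has the following properties.
\begin{itemize}
\item[(I1)] It is local and bilinear, depends only on the restriction of $u$ to $C$, vanishes for $u$ affine, and satisfies $u\cdot v\cdot C=v\cdot u\cdot C$. The weight of $u_1\cdots u_k\cdot C$ on a cell of codimension $k$ is the intersection number of the induced functions on the star fan of that cell.
\item[(I2)] If $C$ is a one-dimensional fan, with weights $c_e$ relative to generators $e$ of its rays, and $u$ is homogeneous, then $\deg(u\cdot C)=\sum c_eu(e)$.
\item[(I3)] If $u$ is locally convex and $C$ is effective, then $u\cdot C$ is effective.
\end{itemize}

Given a tropical fanfold $Z$ in a vector space $E$, choose rational linear forms $l_i$ spanning $E^*$ such that $Z$ is a union of cones of their hyperplane arrangement. We write $\Sigma$ for this fan structure on $Z$, and put $g=\sum|l_i|$. There are $c>0$ and linear forms $g_\tau$, for $\tau\in\Sigma$, such that
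\begin{equation}\label{eq:g}
g=g_\tau\ \text{ on }\tau,\qquad g-g_\tau\ge c\dist(\cdot,\tau)\ \text{ on }E.
\end{equation}
By induction on $k$, the cycle $g^k\cdot Z$ has positive weight on every cone of $\Sigma$ of codimension $k$.

\subsection{Local Monge--Amp\`ere measures}\label{subsec:localMA}
Every locally convex function is locally a uniform limit of locally convex PL functions \cite[Prop.~5.21]{APW}. If $\chi$ is a compactly supported PL function in a chart and $T$ is a one-dimensional cycle, then $\int\chi\,(u\cdot T)=\int u\,(\chi\cdot T)$, and $\chi$ is a difference of convex PL functions. The usual Chern--Levine--Nirenberg induction therefore extends the intersection product to a nonnegative measure $dd^cu_1\wedge\dots\wedge dd^cu_d$ for locally convex $u_i$. It is local, symmetric, multilinear and weakly continuous under locally uniform convergence. This is the local operator used in \cite{APW}. We write $\MA(u)=(dd^cu)^d$.

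\begin{lemma}\label{lem:quasi}
Let $u$ be $L$-Lipschitz on an open subset of $Z\times\R^k$, and convex on its faces $\tau\times\R^k$, $\tau\in\Sigma$. Then $u+Cg$ is locally convex for $C\ge L/c$.
\end{lemma}
\begin{proof}
Let $p$ be in the relative interior of $\tau\times\R^k$. Let $l$ be an affine support at $p$ of the restriction of $u$ to this face, and let $\pi$ be the orthogonal projection onto its span. Near $p$ we have $u\ge l\circ\pi-L\dist(\cdot,\tau\times\R^k)$. By \eqref{eq:g}, $l\circ\pi+Cg_\tau$ supports $u+Cg$ at $p$.
\end{proof}

By multilinearity, mixed products of such functions are defined as signed measures. They are continuous along uniformly convergent sequences with bounded Lipschitz constants.

\subsection{Global results}
Let $X$ be compact and prek\"ahler. Denote by $\dCPSH(X)$ the space of differences of two elements of $\CPSH_{\omega'}(X)$, where $\omega'$ is any semipositive form. We use the following facts from \cite{APW}.
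\begin{itemize}
\item[(G1)] Let $\theta$ be K\"ahler, with local potential $h$ near $x\in X$, and let $f$ be a rational locally convex PL function near $x$. There is $\psi\in\CPSH_\theta(X)$ such that $\theta+dd^c\psi$ has PL local potentials and $\psi+h=cf+l$ near $x$, with $c>0$ and $l$ affine (Prop.~5.12).
\item[(G2)] A bounded function $\varphi$ on $\xo$ such that $\varphi+h$ is locally convex for all local potentials $h$ of $\omega$ extends to an element of $\CPSH_\omega(X)$ (Thm.~4.8).
\item[(G3)] For $\varphi_i\in\CPSH_{\omega_i}(X)$, the measure $\bigwedge_{i=1}^d(\omega_i+dd^c\varphi_i)$ has mass $\deg(\omega_1\cdots\omega_d)$ and is carried by $\xo$. If $T$ is a product of $d-1$ such factors, then $\int f\,dd^cf'\wedge T$ is symmetric in $f,f'\in\dCPSH(X)$ (Thm.~6.2, Cor.~6.5, Thm.~6.6).
\item[(G4)] The space $\dCPSH(X)$ contains the rational PL functions (Cor.~5.15), and so is dense in $C^0(X)$.
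\end{itemize}

\section{Numerically convex functions}\label{sec:nconv}

A PL function with effective divisor is convex on each face. Hence so is a numerically convex function. We will repeatedly use the following consequence. Let $w$ be admissible and homogeneous on $Z\times\R^k$. Its tangent functions at generic points of $\{0\}\times\R^k$ have the form $w_i(z)+\langle\xi_i,t\rangle$, with $w_i$ admissible on $Z$. There are finitely many of them, and convexity on faces gives
\begin{equation}\label{eq:minorant}
w(z,t)\ge w_i(z)+\langle\xi_i,t\rangle,\qquad w(0,t)=\max_i\,\langle\xi_i,t\rangle .
\end{equation}

\begin{prop}\label{prop:compare}
Locally convex functions are numerically convex. The converse holds on $\CR$.
\end{prop}
\begin{proof}
The first assertion follows from (I3) and PL approximation. For the second, apply \eqref{eq:minorant} to the tangent function of an admissible function on $\CL\times\R^{d-1}$. Since $\deg(w_1\cdot\CL)\ge0$, the function $w_1$ dominates a homogeneous function with zero divisor. The latter is linear, by the assumption on $\CL$. So admissible functions are locally convex on $\CR$, and so are their limits \cite[Prop.~3.7]{APW}.
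\end{proof}

\subsection{Lipschitz estimates}
The KT condition is not needed in this subsection.

\begin{lemma}\label{lem:homest}
Let $Z$ be a tropical fanfold of dimension $m\ge1$. There is $C$ such that every homogeneous PL function $w$ with $w\cdot Z$ effective and $w\le M|z|$, where $M\ge0$, satisfies $w\ge-CM|z|$.
\end{lemma}
\begin{proof}
The cycle $g^{m-1}\cdot Z$ has a positive weight $c_e$ at each unit generator $e$ of a ray of $\Sigma$, and $\sum c_ew(e)=\deg(g^{m-1}\cdot w\cdot Z)\ge0$. Hence $|w(e)|\le C_1M$, which settles the case $m=1$.

For $m\ge2$, the tangent function of $w$ at $e$ is $ae+y\mapsto aw(e)+w_e(y)$, where $y$ lies in the star fan of $e$, viewed in $e^\perp$. The divisor of $w_e$ is effective, and convexity on cones gives $w_e\le C_2M|y|$. By induction, $w_e\ge-C_3M|y|$. Finally, $w$ dominates this tangent function on every cone containing $e$.
\end{proof}

\begin{prop}\label{prop:lip}
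\begin{enumerate}
\item Let $u$ be numerically convex on $B_r\subset Z$. Then
\[
|u(z)-u(0)|\le C\,\frac{|z|}{r}\Bigl(\sup_{B_r}u-u(0)\Bigr),
\]
where $C$ depends only on $Z$. In particular, $u$ is constant near a local maximum.
\item Uniformly bounded families of numerically convex functions are locally uniformly Lipschitz.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Put $M=(\sup_{B_r}u-u(0))/r$. Convexity on rays gives $u(z)-u(0)\le M|z|$. Let $u_j\to u$ be admissible approximations on a smaller ball. Their tangent functions at $0$ satisfy $w_j\le(M+o(1))|z|$ and $u_j\ge u_j(0)+w_j$. Lemma~\ref{lem:homest} gives the lower bound on the smaller ball, and convexity on rays extends it to $B_r$.

(2) We argue by induction on the depth, near the origin of $Z\times\R^k$ with $Z$ reduced. Part (1) applies uniformly at the points $(0,t_0)$ near the origin. This suffices in depth zero. In general, it shows that the functions $\rho^{-1}(u(\rho z,t_0+\rho t)-u(0,t_0))$, for small $\rho$ and $t_0$, are uniformly bounded near the compact set $\{|z|=1,\ t=0\}$. The points of this set have smaller depth, so the slopes of these functions are uniformly bounded there. Hence so are the slopes of $u$ near the origin.
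\end{proof}

By Section~\ref{subsec:localMA}, mixed products of numerically convex functions are defined, and are continuous under locally uniform convergence. Their masses on compact sets are bounded along uniformly bounded families. Moreover, $\MA(u)\ge0$.

\subsection{Sums, maxima and partial minima}
For the rest of Section~\ref{sec:nconv} and in Section~\ref{sec:maximal}, all varieties are KT. This property passes to local cones, to star fans of cells of subdivisions, and to products with $\R^k$, since these operations create no new reduced cones.

\begin{prop}\label{prop:calculus}
\begin{enumerate}
\item Products of admissible functions are effective cycles. In particular, sums of admissible functions are admissible.
\item A PL function $u$ is admissible if near each point $p$ there is an admissible $w\le u$ with $w(p)=u(p)$. In particular, finite maxima of admissible functions are admissible.
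\item Let $I\subset\R^k$ be an open cube, and let $u$ be admissible near $U\times\bar I$. Then $z\mapsto\min_{t\in\bar I}u(z,t)$ is admissible on $U$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We use induction on the dimension $d$. By (I1), products of fewer than $d$ admissible functions are effective. Replacing one factor at a time and using (I2), we deduce that on a fanfold of dimension $d$,
\begin{equation}\label{eq:monotone}
(v_1\cdots v_d)\le(u_1\cdots u_d)
\end{equation}
whenever $v_i\le u_i$ are homogeneous PL functions, admissible away from $0$.

It remains to show that $(u_1\cdots u_d)\ge0$ for admissible homogeneous functions on $Z\times\R^k$, with $Z$ reduced. For $k=0$ this follows from \eqref{eq:KT}. For $k\ge1$, let $v_i\le u_i$ be minorants as in \eqref{eq:minorant}. Up to linear functions they are pulled back from $Z$, so $(v_1\cdots v_d)=0$. Now apply \eqref{eq:monotone}.

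(2) We show by induction on $k$ that $u^k$ has nonnegative weight on each cell $\sigma$ of codimension $k$. Choose $w$ at a point of the relative interior of $\sigma$. On $\sigma$, the function $w$ is convex and $u$ is affine, so they agree on $\sigma$ near that point. Moving to a nearby generic point of $\sigma$, we obtain induced functions $\bar w\le\bar u$ on the star fan. Here $\bar w$ is admissible, and $\bar u$ is admissible away from $0$ by induction. By \eqref{eq:monotone}, $(\bar u^k)\ge(\bar w^k)\ge0$.

(3) Denote the minimum by $u_*$, a PL function. Fix $z_0$ and a minimizer $t_0$. After adding to $u$ a large multiple of the $\ell^1$-distance from $t$ to $\bar I$, the point $t_0$ is a local minimum of $u(z_0,\cdot)$. Apply \eqref{eq:minorant} to the tangent function $w$ at $(z_0,t_0)$. Since $w(0,\cdot)\ge0$, some convex combination $\sum a_i\xi_i$ vanishes. For $z$ near $z_0$ and $t\in\bar I$, convexity on faces gives
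\[
u(z,t)\ge u_*(z_0)+w(z-z_0,t-t_0)\ge u_*(z_0)+\sum a_iw_i(z-z_0).
\]
We conclude by (1) and (2).
\end{proof}

Consequently, numerically convex functions are stable under sums and finite maxima, and their mixed products are nonnegative.

\begin{lemma}\label{lem:richberg}
Let $u$ be numerically convex on an open subset $U$ of a chart, and let $K\subset U$ be compact. Then $u$ is a uniform limit on $K$ of admissible functions defined near $K$. Hence locally uniform limits of numerically convex functions are numerically convex.
\end{lemma}
\begin{proof}
Put $u_\epsilon=u+\epsilon|z|^2$. For $p\in K$, choose a closed ball $D_p$ of radius $r\le1$ about $p$ and an admissible $w$ with $0<w-u<\epsilon r^2/2$ on $D_p$. The function $w_p=w+\epsilon(|z|^2-|z-p|^2)$ is admissible. It exceeds $u_\epsilon$ at $p$, is less than $u_\epsilon$ on $\partial D_p$, and is at most $u_\epsilon+\epsilon$. Cover $K$ by finitely many sets $\{w_p>u_\epsilon\}$. On their union, $z\mapsto\max\{w_p(z):z\in D_p\}$ is locally a maximum of admissible functions, and lies between $u_\epsilon$ and $u_\epsilon+\epsilon$.
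\end{proof}

\subsection{Homogeneous functions}
Let $Z$ be a reduced cone of dimension $m\ge2$, and let $S=Z\cap\{|z|=1\}$. We identify functions on $S$ with homogeneous functions, so the constant $1$ stands for $|z|$.

For a rational linear form $l$, the slice $Y_l=\max(l,1)\cdot Z$ is supported on $Z\cap\{l=1\}$. It is KT of dimension $m-1$, because the local cones of $Z$ along it are products of its own with a line. By (I1) and (I3), admissible functions restrict to admissible functions on $Y_l$. Conversely, a homogeneous PL function is admissible on $\{l>0\}$ if its restriction to $Y_l$ is admissible.

We call a function on an open subset of $S$ \emph{numerically convex} if it induces numerically convex functions on the slices. Let $\CN$ be the set of such functions on all of $S$, with the uniform norm. It contains the homogeneous numerically convex functions on $Z$, but imposes no condition at the origin.

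\begin{lemma}\label{lem:link}
\begin{enumerate}
\item Each $v\in\CN$ is a uniform limit of homogeneous PL functions admissible away from $0$. For each $R$, the set $\{v\in\CN:v\le R\}$ is compact.
\item Intersection numbers extend continuously to $\CN$, and
\[
(v_1\cdots v_m)=(dd^cv_1\wedge\dots\wedge dd^cv_m)(\{0\})=\int_Sv_1\,\Theta(v_2\cdots v_m).
\]
Here $\Theta(v_2\cdots v_m)$ is a nonnegative measure, multilinear and weakly continuous in the $v_i$. On $\{l>0\}$, radial projection identifies $l\,\Theta(v_2\cdots v_m)$ with the mixed product of the $v_i$ on $Y_l$. The measure $\Theta(1^{m-1})$ has support $S$.
\item The functions $v\in\CN$ with $(v^m)>0$ are numerically convex on $Z$, and satisfy \eqref{eq:KT}.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Repeat the proof of Lemma~\ref{lem:richberg} on $S$, with $v+2\epsilon$ in place of $u_\epsilon$ and $w_p=w+2\epsilon\langle p,\cdot\rangle$. This works because $2\langle p,z\rangle=2-|z-p|^2$ on $S$. Compactness follows from Lemma~\ref{lem:homest} applied to the approximations, and Proposition~\ref{prop:lip} applied on slices.

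(2) For PL functions, $\Theta$ records the weights of $v_2\cdots v_m\cdot Z$ at unit vectors, and the identities follow from (I1) and (I2). They pass to the limit by (1). The last assertion holds because $|z|$ has positive definite Hessian on each facet of $Y_l$.

(3) Close enough approximations from (1) have positive top intersection number, so they are admissible.
\end{proof}

\section{Maximal functions}\label{sec:maximal}

A numerically convex function $u$ on $U$ is \emph{maximal} if every numerically convex $v\ge u$ that equals $u$ outside a compact subset of $U$ is equal to $u$. Maximality passes to open subsets. If $u$ is not maximal, there are such $v\ne u$ arbitrarily close to $u$: replace $v$ by $\max(u,v-c)$ for a suitable constant $c$.

\begin{thm}\label{thm:maximal}
On a KT variety of positive dimension, a maximal function $u$ satisfies $\MA(u)=0$.
\end{thm}

We prove, by induction on $m$ and for all KT varieties at once, that $\MA(u)$ vanishes near points of depth at most $m$. For $m=0$ this is classical: a convex function with nonzero Monge--Amp\`ere measure has an affine support $l$ touching at a single point, and $\max(u,l+\delta)$ violates maximality for small $\delta>0$. From now on we fix $m\ge1$, and assume the result in depth less than $m$.

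\subsection{Lowering a homogeneous function}

\begin{prop}\label{prop:lower}
Let $Z$ be a reduced cone of dimension $m$. Let $u$ be homogeneous and numerically convex on $Z$, with $\MA(u)(\{0\})>0$. Then there is a homogeneous numerically convex $v$ on $Z$ such that $v<u$ on $Z\setminus\{0\}$.
\end{prop}
\begin{proof}
For $m=1$, take $v=u-\epsilon|z|$. Assume that $m\ge2$.

\medskip\noindent\textbf{Step 1. An obstacle problem on the link.}
For $s\in\R$, put
\[
\CS_s=\Bigl\{v\in\CN:\ v\le u+s,\quad \int_S(u+s-v)\,\Theta(v^{m-1})=0\Bigr\}.
\]
By Lemma~\ref{lem:link}, the pairs $(s,v)$ with $|s|\le1$ and $v\in\CS_s$ form a compact set.

Suppose that $s\ge0$, $v\in\CS_s$ and $(v^m)>0$. Put $f=u+s$, so that $(f^m)\ge(u^m)>0$. Inequality~\eqref{eq:KT} gives
\[
(v^m)=(f\,v^{m-1})\ge(f^m)^{1/m}(v^m)^{(m-1)/m},
\]
and so $(v^m)\ge(f^m)$. On the other hand,
\[
(f^m)-(v^m)=\sum_{i=0}^{m-1}\int_S(f-v)\,\Theta(f^iv^{m-1-i})\ge s^{m-1}\int_S(f-v)\,\Theta(1^{m-1})\ge0.
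\]
We conclude that
\begin{equation}\label{eq:rigid}
(v^m)=((u+s)^m),\qquad\text{and }v=u+s\text{ if }s>0.
\end{equation}

In particular, $\CS^+=\{v\in\CS_0:(v^m)>0\}$ is compact. It contains $u$. Choose $\eta>0$ such that $(v^m)>0$ for all $v\in\CN$ with $\dist(v,\CS^+)\le\eta$. No element of $\CS_0$ is at distance exactly $\eta$ from $\CS^+$. By compactness, there is $0<\epsilon<\eta/2$ such that the same holds for $\CS_s$ whenever $|s|\le\epsilon$.

\medskip\noindent\textbf{Step 2. Discretization.}
Choose simplicial subdivisions of $\Sigma$ with mesh tending to zero, and let $A_j\subset S$ be the set of unit generators of the rays of the $j$-th one. For $x\in S$, put $G_x=\{y\in S:|y-x|<1\}$. Define $\Psi_{j,s}\colon\R^{A_j}\to\R^{A_j}$ by letting $\Psi_{j,s}(q)(x)$ be the supremum of $w(x)$ over all numerically convex $w$ on $G_x$ such that
\[
w(x)\le u(x)+s,\qquad w\le q\ \text{ on }(A_j\cap G_x)\setminus\{x\}.
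\]
We call such a $w$ a competitor at $x$. The linear form $\langle x,\cdot\rangle$ takes values in $(1/2,1]$ on $G_x$. By subtracting multiples of it, we see that competitors exist and that $\Psi_{j,s}(q)$ is Lipschitz in $(q,s)$.

\begin{claim}\label{claim:limit}
Let $q_j$ be uniformly bounded fixed points of $\Psi_{j,s_j}$, with $j\to\infty$ and $s_j\to s$. Along a subsequence, $\max_{A_j}|q_j-v|\to0$ for some $v\in\CS_s$.
\end{claim}
\begin{proof}[Proof of the claim]
Let $|q_j|\le R$. For $x\in A_j$, choose a competitor $w_x$ with $w_x(x)\ge q_j(x)-1/j$, and replace it by $\max(w_x,-2R\langle x,\cdot\rangle)$. Then $w_x\ge-2R$, and $w_x\le q_j$ on $A_j\cap G_x$. For large $j$, convexity on the cones of the subdivision gives $w_x\le2R$ on $\{|y-x|<1/2\}$. By Proposition~\ref{prop:lip} and the compactness of $S$, the function $w_x$ is $L$-Lipschitz on $\{|y-x|\le1/4\}$, with $L$ independent of $x$ and $j$. Hence
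\[
|q_j(x)-q_j(y)|\le L|x-y|+1/j\qquad\text{if }|x-y|\le1/4.
\]
A subsequence therefore converges to a continuous $v\le u+s$. On an open ball $G\subset S$ of radius $1/8$, the function $\max_{x\in A_j\cap G}w_x$ is numerically convex, $L$-Lipschitz, and within $1/j$ of $q_j$ on $A_j\cap G$. It converges locally uniformly to $v$, so $v\in\CN$.

Now let $v(x_0)<u(x_0)+s$. Choose a rational linear form $l$ close to $\langle x_0,\cdot\rangle$, and a neighborhood $G$ of $x_0$ such that $v<u+s$ on $\bar G$ and $G_x\subset\{l>1/4\}$ for $x\in G$. We show that $v$ is maximal on the part of $Y_l$ over $G$.

If it is not, there is $w\in\CN$ with $w\ge v$, $w\ne v$, and $w=v$ outside $G$. For large $j$, the maximum of $(w-q_j)/l$ over $A_j\cap\{l>1/4\}$ is attained only in $G$. After adding a small generic linear form to $w$, the maximum $c$ is attained at a single point $x\in G$. Since $q_j(x)<u(x)+s_j$, the function $w-(c-\delta)l$ is a competitor at $x$ for small $\delta>0$. Its value at $x$ exceeds $q_j(x)$, a contradiction.

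All points of $Y_l$ have depth less than $m$. By the induction hypothesis, $\Theta(v^{m-1})$ vanishes on $G$. Thus $v\in\CS_s$.
\end{proof}

\noindent\textbf{Step 3. The degree.}
Let $\CU_j\subset\R^{A_j}$ be the open $\eta$-neighborhood, for the sup norm, of the set of restrictions of elements of $\CS^+$. The family $\CS^+$ is equicontinuous, so in Claim~\ref{claim:limit} the distance from $q_j$ to this set tends to $\dist(v,\CS^+)$. By the choice of $\epsilon$, for large $j$ no map $\Psi_{j,s}$ with $|s|\le\epsilon$ has a fixed point on $\partial\CU_j$. The Brouwer degree of $\mathrm{id}-\Psi_{j,s}$ on $\CU_j$ is then independent of $s$.

We compute it at $s=\epsilon$. By Claim~\ref{claim:limit} and \eqref{eq:rigid}, the fixed points in $\CU_j$ converge to $u+\epsilon$. For large $j$, they all lie in the interior of the box $\{u\le q\le u+2\epsilon\}\subset\CU_j$. The map $\Psi_{j,\epsilon}$ sends this box into itself, because $u$ is a competitor at every point. So the degree is $1$.

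It follows that $\Psi_{j,-\epsilon}$ has a fixed point in $\CU_j$ for all large $j$. Claim~\ref{claim:limit} gives $v\in\CS_{-\epsilon}$ with $\dist(v,\CS^+)\le\eta$. Then $v\le u-\epsilon$ on $S$ and $(v^m)>0$. By Lemma~\ref{lem:link}(3), $v$ is numerically convex on $Z$.
\end{proof}

\subsection{A Fubini formula}

\begin{lemma}\label{lem:fubini}
Let $Z\subset E$ be any tropical fanfold of dimension $m$, and let $w$ be a homogeneous PL function on $Z\times\R^k$ that is convex on faces. Let $P$ be the polytope with support function $w(0,\cdot)$. For $\xi\in P$, put $w_\xi(z)=\inf_t(w(z,t)-\langle\xi,t\rangle)$. Then
\[
\frac{(w^{m+k})}{(m+k)!}=\int_P\frac{(w_\xi^m)}{m!}\,d\xi .
\]
\end{lemma}
\begin{proof}
Replacing $w$ by $w+Cg$ replaces $w_\xi$ by $w_\xi+Cg$. Both sides are polynomial in $C$, so we may take $C$ large.

Let $l$ be a linear form that agrees with $w$ on an open subset of a facet $\sigma\times\R^k$. Then $l\le w$ on this facet. Since $w$ is Lipschitz, \eqref{eq:g} gives $l+Cg_\sigma\le w+Cg$ on $Z\times\R^k$. We may therefore assume that $w$ is the restriction of the support function of a polytope $Q\subset E^*\times\R^k$. Then $P$ is the projection of $Q$, and $w_\xi$ is the restriction of the support function of the fiber $Q_\xi$.

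By \cite{FS}, $Z$ is a cohomology class on a smooth projective toric variety. It is thus a linear combination of cycles $g_1\cdots g_c\cdot E$, where $c=\dim E-m$ and $g_i$ is the support function of a polytope $K_i\subset E^*$. Intersection numbers on $E$ are mixed volumes. For such a cycle, the formula is therefore the coefficient of $s_1\cdots s_c$ in
\[
\vol\Bigl(Q+\sum s_i(K_i\times\{0\})\Bigr)=\int_P\vol\Bigl(Q_\xi+\sum s_iK_i\Bigr)d\xi.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:maximal}}
Let $u$ be maximal near the origin of $Z\times\R^k$, with $Z$ reduced of dimension $m$. By induction, $\MA(u)$ is carried by $\{0\}\times\R^k$.

Suppose first that $k=0$. As $r\to0$, the functions $(u(rz)-u(0))/r$ decrease locally uniformly to the tangent function $w$, which is numerically convex. They all have the same mass at $0$ as $u$, so $\MA(w)(\{0\})\ge\MA(u)(\{0\})$. If this mass is positive, Proposition~\ref{prop:lower} gives $v<w\le u-u(0)$ away from $0$. For small $\delta>0$, the function $\max(u,u(0)+v+\delta)$ contradicts maximality. Hence $\MA(u)=0$.

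Now let $k\ge1$. Choose small open cubes $I'\Subset I$ about $0$ and a small ball $B\subset Z$. Choose admissible, uniformly Lipschitz functions $u_j\to u$ near $\bar B\times\bar I$. Put
\[
u_{j,\xi}(z)=\min_{t\in\bar I}\bigl(u_j(z,t)-\langle\xi,t\rangle\bigr),
\]
and define $u_\xi$ similarly. By Proposition~\ref{prop:calculus}(3), the $u_{j,\xi}$ are admissible, and they converge uniformly to $u_\xi$.

Apply Lemma~\ref{lem:fubini} to the tangent function $w$ of $u_j$ at a vertex $(z_0,t_0)\in B_r\times I'$. For $\xi$ in the interior of the corresponding polytope $P$, the point $t_0$ is the unique minimizer over $z_0$, and $w_\xi$ is the tangent function of $u_{j,\xi}$ at $z_0$. In particular, for fixed $z_0$ these polytopes have disjoint interiors. Summing over vertices gives
\begin{equation}\label{eq:slicing}
\MA(u_j)(B_r\times I')\le\frac{(m+k)!}{m!}\int_{\Xi_{j,r}}\MA(u_{j,\xi})(B_r)\,d\xi,
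\end{equation}
where $\Xi_{j,r}$ is the set of $\xi$ having a minimizer in $I'$ over some point of $B_r$. For small $r$, the sets $\Xi_{j,r}$ and the integrands are uniformly bounded.

For almost every $\xi$, the function $u(0,\cdot)-\langle\xi,\cdot\rangle$ has a unique minimizer $t_\xi\in\bar I$. If $t_\xi\in\partial I$, then $\xi\notin\Xi_{j,r}$ for small $r$ and large $j$. If $t_\xi\in I$, there are $r_0,\delta>0$ such that
\[
u(z,t)-\langle\xi,t\rangle\ge u_\xi(z)+\delta\qquad\text{on }\bar B_{r_0}\times\partial I.
\]
In this case $u_\xi$ is maximal on $B_{r_0}$. Indeed, a compactly supported increase $v$ of $u_\xi$, of size less than $\delta$, would give the compactly supported increase $\max(u,v(z)+\langle\xi,t\rangle)$ of $u$ on $B_{r_0}\times I$. By the case $k=0$ and the induction hypothesis, $\MA(u_\xi)=0$ on $B_{r_0}$. So $\MA(u_{j,\xi})(B_r)\to0$ for $r<r_0$.

Let $j\to\infty$ and then $r\to0$ in \eqref{eq:slicing}. Fatou's lemma gives
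\[
\MA(u)(\{0\}\times I')\le\limsup_{r\to0}\ \liminf_{j\to\infty}\MA(u_j)(B_r\times I')=0.
\]
This completes the induction.\qed

\section{Existence and uniqueness of solutions}\label{sec:global}

In this section, $X$ is compact and prek\"ahler, $\omega$ is semipositive, and $V=\deg(\omega^d)>0$. We write $\omega_\varphi=\omega+dd^c\varphi$.

\subsection{The global operator}

\begin{lemma}\label{lem:embed}
There is a semipositive form $\omega'$ such that each $\varphi\in\NPSH_\omega(X)$ extends to an element of $\CPSH_{\omega+C\omega'}(X)$ for some $C>0$.
\end{lemma}
\begin{proof}
Each $x\in X$ has a neighborhood $(a,\infty]^k\times B$, where $B$ is a ball in a fanfold, on which a potential $h$ of $\omega$ is bounded. By Proposition~\ref{prop:lip} and translation invariance in the first factor, $\varphi+h$ is Lipschitz on the open part of a smaller neighborhood, which does not depend on $\varphi$. By Lemma~\ref{lem:quasi}, $\varphi+h+Cg$ is locally convex there for large $C$. By (G1), there is a semipositive form with potential $g$ near $x$. Let $\omega'$ be the sum of these forms over a finite cover, and apply (G2).
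\end{proof}

By multilinearity, (G3) remains true for products with factors $\omega_\varphi$, $\varphi\in\NPSH_\omega(X)$. In particular, $\MA_\omega(\varphi)=\omega_\varphi^d$ is a nonnegative measure of mass $V$ carried by $\xo$.

\begin{lemma}\label{lem:energy}
Assume that $X$ is KT outside a finite set. Let $\varphi,\psi\in\NPSH_\omega(X)$ and $f=\varphi-\psi$. Suppose that $\int f\,(\MA_\omega(\psi)-\MA_\omega(\varphi))\le0$. Then $\MA_\omega(\varphi)=\MA_\omega(\psi)$, and $\int f\,\MA_\omega(\chi)$ is independent of $\chi\in\NPSH_\omega(X)$.
\end{lemma}
\begin{proof}
Let $T$ be a product of $d-1$ factors $\omega_{\varphi_i}$ with $\varphi_i\in\NPSH_\omega(X)$. We first show that the quadratic form $Q_T(e)=-\int e\,dd^ce\wedge T$ is nonnegative on $\dCPSH(X)$.

Write $e=e_1-e_2$ with $e_i\in\CPSH_{\omega'}(X)$ for some semipositive $\omega'$, and put $\sigma=dd^ce\wedge T$. The measure
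\[
\omega'_{\max(e_1-s,e_2)}\wedge T-\omega'_{e_2}\wedge T
\]
has total mass zero, equals $\sigma$ on $\{e>s\}$, and vanishes on $\{e<s\}$. For all but countably many $s$, the level set $\{e=s\}$ avoids the exceptional finite set and is null for $\omega'_{e_2}\wedge T$. The displayed measure is then nonnegative on this level set, so $\sigma(\{e>s\})\le0$. Integrating in $s$ and using $\sigma(X)=0$ gives $Q_T(e)\ge0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
Q_T(f)=0\quad\Longrightarrow\quad\int f\,dd^ce\wedge T=\int e\,dd^cf\wedge T=0\quad\text{for all }e\in\dCPSH(X).
\end{equation}

The integral in the hypothesis is the sum of the $Q_T(f)$ for $T=\omega_\varphi^i\wedge\omega_\psi^{d-1-i}$. All these terms therefore vanish. Then \eqref{eq:CS} and (G4) give $\MA_\omega(\varphi)=\MA_\omega(\psi)$.

For a product $T'$ of $d-2$ factors, integration by parts gives
\[
Q_{\omega_\varphi\wedge T'}(f)-Q_{\omega_\chi\wedge T'}(f)=\int f\,dd^c(\chi-\varphi)\wedge(\omega_\varphi-\omega_\psi)\wedge T'.
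\]
By \eqref{eq:CS} and induction on the number of factors $\omega_\chi$, we get $Q_T(f)=0$ for every monomial $T$ in $\omega_\varphi,\omega_\psi,\omega_\chi$. Hence
\[
\int f\,(\omega_\chi^d-\omega_\varphi^d)=\sum_{i=0}^{d-1}\int f\,dd^c(\chi-\varphi)\wedge\omega_\chi^i\wedge\omega_\varphi^{d-1-i}=0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~A}
Assume now that $X$ is KT.

\begin{lemma}\label{lem:harnack}
For each compact $K\subset\xo$ there is $C_K$ such that $\varphi\ge\sup_X\varphi-C_K$ on $K$, for all $\varphi\in\NPSH_\omega(X)$.
\end{lemma}
\begin{proof}
In a chart $(a,\infty]^k\times B$, the function $\varphi+h$ is bounded and convex in the first $k$ variables, hence nonincreasing in them. After enlarging $K$, we thus have $\sup_X\varphi\le\sup_K\varphi+C_0$ for all $\varphi$.

Suppose that $\sup_X\varphi_j=0$ and $M_j=-\min_K\varphi_j\to\infty$. By Proposition~\ref{prop:lip}(2), a subsequence of $\max(\varphi_j/M_j,-1)$ converges locally uniformly to a numerically convex function $\psi\le0$ on $\xo$. It takes both values $0$ and $-1$ on $K$. As $\xo$ is connected, this contradicts Proposition~\ref{prop:lip}(1).
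\end{proof}

\noindent\emph{Existence.} Fix a compact $K\subset\xo$. First let $\mu=\sum_{i=1}^Na_i\delta_{x_i}$, with distinct $x_i\in K$, $a_i>0$ and $\sum a_i=V$. Put $R=C_K+1$. For $\lambda\in[0,R]^N$, define
\[
\varphi_\lambda=\sup\{\varphi\in\NPSH_\omega(X):\ \varphi(x_i)\le\lambda_i\text{ for all }i\}.
\]
The family is stable under maxima and contains $0$. Its nonnegative members are bounded by $R+C_K$, and so are locally equicontinuous. Hence $\varphi_\lambda\in\NPSH_\omega(X)$. The map $\lambda\mapsto\varphi_\lambda$ is $1$-Lipschitz for the sup norms.

Away from the points $x_i$ with $\varphi_\lambda(x_i)=\lambda_i$, the functions $\varphi_\lambda+h$ are maximal on small balls. By Theorem~\ref{thm:maximal},
\[
\MA_\omega(\varphi_\lambda)=\sum m_i(\lambda)\,\delta_{x_i},
\]
and $m_i(\lambda)=0$ if $\varphi_\lambda(x_i)<\lambda_i$. The functions $m_i$ are continuous, with sum $V$.

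Compose $\lambda\mapsto(\lambda_i+m_i(\lambda)-a_i)_i$ with the nearest point projection onto $[0,R]^N$, and let $\lambda$ be a fixed point, given by Brouwer's theorem. Then $m_i(\lambda)>a_i$ forces $\lambda_i=R$, and $m_j(\lambda)<a_j$ forces $\lambda_j=0$. If $\MA_\omega(\varphi_\lambda)\ne\mu$, both cases occur. But then $\varphi_\lambda(x_i)\le\varphi_\lambda(x_j)+C_K<R$, so $m_i(\lambda)=0$, a contradiction.

A general $\mu$ supported in $K$ is a weak limit of such measures. Their solutions take values in $[0,R+C_K]$. A subsequence converges locally uniformly on $\xo$ to an element of $\NPSH_\omega(X)$, which solves \eqref{eq:MA}.

\medskip\noindent\emph{Uniqueness.} Let $\varphi,\psi$ be two solutions. For $x\in\xo$, choose $\chi$ with $\MA_\omega(\chi)=V\delta_x$. Lemma~\ref{lem:energy} shows that $V\,(\varphi-\psi)(x)$ does not depend on $x$.

The last assertion of Theorem~A follows from uniqueness, Proposition~\ref{prop:compare} and (G2).\qed

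\section{Tropical hypersurfaces}\label{sec:hyp}

\subsection{An inequality on toric manifolds}
We use the following consequence of G.~Chen's existence theorem for the twisted deformed Hermitian--Yang--Mills equation \cite[Prop.~5.2]{Chen}. It is the case of a constant twisting function and a linear test family. The function $\arccot$ takes values in $(0,\pi)$.

\begin{thm}[G.~Chen]\label{thm:chen}
Let $(M,\chi)$ be a compact K\"ahler manifold of dimension $n$, let $\alpha$ be a real $(1,1)$-class, and let $\vartheta\in(0,\pi)$. Suppose there is $c>0$ such that
\[
\int_W\Bigl(\operatorname{Re}(\alpha+t\chi+\sqrt{-1}\chi)^p-\cot\vartheta\,\operatorname{Im}(\alpha+t\chi+\sqrt{-1}\chi)^p\Bigr)\ge c\int_W\chi^p
\]
for all $t\ge0$ and all subvarieties $W$ of dimension $p$, $1\le p\le n$. Then $\alpha$ contains a smooth form whose eigenvalues $\lambda_i$ with respect to $\chi$ satisfy $\sum_i\arccot\lambda_i<\pi$ everywhere.
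\end{thm}

Let $\sigma_j$ be the elementary symmetric functions. Denote by $\Gamma$ the G\aa rding cone of $(1,1)$-forms whose eigenvalues satisfy $\sigma_{n-1}(\lambda_1+t,\dots,\lambda_n+t)>0$ for all $t\ge0$. It is unchanged when $\chi$ is rescaled.

The form in Theorem~\ref{thm:chen} lies in $\Gamma$, by an observation from \cite{WY} that we recall. The angle condition persists when $t\ge0$ is added to all $\lambda_i$, so it suffices to show that $\sigma_{n-1}(\lambda)>0$. At most one eigenvalue, say $\lambda_n$, is nonpositive, and the only case to check is $\lambda_n<0$. Then $\sum_{i<n}\arccot\lambda_i<\pi-\arccot\lambda_n<\pi/2$. Superadditivity of the tangent gives $\sum_{i<n}1/\lambda_i<-1/\lambda_n$. Thus $\sigma_{n-1}=\sigma_n\sum_i1/\lambda_i>0$.

\begin{prop}\label{prop:toric}
Let $M$ be a smooth projective toric variety of dimension $n=m+1\ge3$, and let $H$ be a K\"ahler class. Let $\alpha_1,\dots,\alpha_m$ be real $(1,1)$-classes such that $\alpha_i^{p-1}\cdot H\cdot W>0$ for every orbit closure $W$ of dimension $p\ge1$. Then
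\[
\alpha_1\cdots\alpha_m\cdot H\ \ge\ \prod_i(\alpha_i^m\cdot H)^{1/m}.
\]
\end{prop}
\begin{proof}
Fix a K\"ahler form $\chi$ in $H$, and let $\alpha$ be one of the $\alpha_i$. For an orbit closure $W$ of dimension $p\ge1$, put $P_W(t)=(\alpha+tH)^p\cdot W$. For $j<p$, the class $H^j\cdot W$ is a nonzero nonnegative combination of orbit closures. So all coefficients of $P_W'$ are positive. Choose $A>0$ with $P_W(0)+AP_W'(0)>0$ for all $W$. For small $\epsilon>0$, all coefficients of the polynomial
\[
\operatorname{Re}P_W(t+\sqrt{-1}\epsilon)+\frac A\epsilon\operatorname{Im}P_W(t+\sqrt{-1}\epsilon)
\]
are positive, since it tends to $P_W+AP_W'$ as $\epsilon\to0$.

Every subvariety of $M$ is rationally equivalent to an effective sum of orbit closures \cite{FMSS}, and there are finitely many of these. So Theorem~\ref{thm:chen} applies with the K\"ahler form $\epsilon\chi$ and $\cot\vartheta=-A/\epsilon$. Each $\alpha_i$ therefore has a representative $\beta_i$ with values in $\Gamma$.

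By G\aa rding's inequalities \cite{Gar} (see also \cite{Blo05,Xiao}), the closed form $\Omega=\beta_2\wedge\dots\wedge\beta_m\wedge\chi$ is strictly positive, $\beta_1\wedge\Omega>0$, and every real $(1,1)$-form $\zeta$ with $\zeta\wedge\Omega=0$ satisfies $\zeta^2\wedge\beta_3\wedge\dots\wedge\beta_m\wedge\chi\le0$. A class orthogonal to $[\Omega]$ has such a representative $\zeta$, because $f\mapsto dd^cf\wedge\Omega$ is elliptic and self-adjoint, with the constants as its kernel. Applying this to a suitable class $\alpha_1-s\alpha_2$ gives
\[
(\alpha_1\alpha_2\alpha_3\cdots\alpha_mH)^2\ge(\alpha_1^2\alpha_3\cdots\alpha_mH)(\alpha_2^2\alpha_3\cdots\alpha_mH).
\]
This holds for every choice of factors among the $\alpha_i$, repetitions allowed, and all these numbers are positive. The stated inequality follows by the usual formal induction, as in the proof of \cite[Thm.~1.6.1]{Laz}.
\end{proof}

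\subsection{Proof of Theorem~B}
Let $Z$ be a reduced cone of dimension $m\ge2$. It has codimension one in $E=\R^{m+1}$ and no lineality. So $Z=h\cdot E$, where $h$ is the support function of a full-dimensional rational polytope. We call the maximal cones of its normal fan \emph{chambers}. They are strongly convex, and $Z$ is the union of their boundaries.

Let $u_1,\dots,u_m$ be admissible homogeneous functions on $Z$. Extend each $u_i$ to each chamber as the largest convex function bounded by $u_i$ on the boundary. This function is PL. It agrees with $u_i$ on the boundary, because $u_i$ is convex on each proper face.

Choose a complete simplicial fan $\Xi$ refining the normal fan, on which all $u_i$ are conewise linear, and which carries a strictly convex conewise linear function $g$. Call a conewise linear function $u$ \emph{strict} if
\begin{itemize}
\item for each $k$, the cycle $u^k\cdot Z$ has positive weight on every cone of $\Xi$ of dimension $m-k$ contained in $Z$;
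\item $u$ is strictly convex across every wall of $\Xi$ not contained in $Z$.
\end{itemize}
For $\epsilon>0$, the functions $u_i+\epsilon g$ are strict, since $(u_i+\epsilon g)^k\cdot Z\ge\epsilon^kg^k\cdot Z$ by (I3).

Move each ray of $\Xi$ slightly to a rational position, inside the same open cone of the normal fan, keeping the values of the functions on the generators. Intersection numbers vary continuously, and strictness is preserved. It thus suffices to prove \eqref{eq:KT} when $\Xi$ is rational. After passing to a projective unimodular refinement and adding a small strictly convex function again, we may assume that $\Xi$ defines a smooth projective toric variety $M$, and that the $u_i$ are strict.

View conewise linear functions as classes on $M$, and put $H=h+\delta g$, a K\"ahler class for $\delta>0$. Let $W$ be the orbit closure of a cone $\tau$, with $p=\dim W\ge1$. If $\tau\subset Z$, then $u_i^{p-1}\cdot h\cdot W>0$ by strictness. If $\tau\not\subset Z$, then $u_i$ is ample on $W$. In both cases $u_i^{p-1}\cdot H\cdot W>0$ for small $\delta$. Apply Proposition~\ref{prop:toric} and let $\delta\to0$.\qed

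\begin{example}\label{ex:plane}
Let $Z\subset\R^3$ be the standard tropical plane, with rays $e_0,\dots,e_3$ summing to zero. Let $\omega=dd^ch$, where $h$ is conewise linear with $h(e_i)=1$. Put $a=(e_1+e_2)/2$ and $b=(e_0+e_3)/2$. By \cite[\S11.3]{APW}, the measure $8\delta_a+8\delta_b$ has no locally convex solution.

Define $\varphi_\kappa=-\kappa\min(s,t,1/2)$ at the points $se_1+te_2$ and $se_0+te_3$, and $\varphi_\kappa=0$ on the other four cones. The divisor of $h+\varphi_\kappa$ has weight $4-\kappa$ on the four rays, and $\kappa$ on its other edges. Moreover,
\[
\MA_\omega(\varphi_\kappa)=(16-2\kappa^2)\,\delta_0+\kappa^2(\delta_a+\delta_b).
\]
So the solution is $\varphi_{2\sqrt2}$. Local convexity at the origin holds only for $\kappa\le2$.
\end{example}

\section{Failure on a tropical manifold of dimension three}\label{sec:failure}

\subsection{The Bergman fan of $K_{2,3}$}
Use coordinates $(z_i,z_i')_{1\le i\le3}$ on $\R^6$, with basis $a_i,b_i$. The Bergman fan $Z\subset\R^6/\R(1,\dots,1)$ is the set where $\min(z_i,z_i',z_j,z_j')$ is attained twice for all $i\ne j$. Let $\CL_i$ be the tropical line with rays $a_i$, $b_i$ and $c_i=-a_i-b_i$.

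The normalization $\max_i\min(z_i,z_i')=0$ identifies $Z$ with the union of the $26$ maximal cones of $\CL_1\times\CL_2\times\CL_3$ other than the one spanned by $c_1,c_2,c_3$. The projection is unimodular on these cones and collapses the remaining one. So $Z$ is the pushforward of the product.

Subdivide the product along $c_1+c_2+c_3$, and let $F$ be the class of the new ray. By the projection formula, we can compute on $Z$ by assigning the class $H_i$ to $a_i$ and $b_i$, and the class $H_i-F$ to $c_i$. The relations are those of the blow-up of $(\mathbb P^1)^3$ at a point:
\[
H_i^2=H_iF=0,\qquad H_1H_2H_3=F^3=1.
\]

\begin{lemma}\label{lem:KTaway}
The fan $Z$ is KT away from the origin.
\end{lemma}
\begin{proof}
Only the two-dimensional star fans of the nine rays need to be checked. On the classes $\sum x_iH_i+x_0F$, their intersection forms are $2x_jx_k$ and $2x_jx_k-x_0^2$. Each has one positive eigenvalue.

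Any homogeneous PL function on such a star is the sum of a conewise linear function and a function $w$ vanishing on the rays. The two are orthogonal by (I2). Also $(w^2)\le0$, since each cone contributes a negative multiple of the Dirichlet integral of $w$ on a transversal segment. So the form has one positive eigenvalue on every subdivision. Admissible functions satisfy $(u^2)\ge0$ and $(u\,g)\ge0$, while $(g^2)>0$. They therefore lie in the same closed half of the positive cone, where \eqref{eq:KT} is the reversed Cauchy--Schwarz inequality.
\end{proof}

Put $H=H_1+H_2+H_3$. Define conewise linear functions $u$ and $D$ on $Z$ by
\[
u(a_i)=u(b_i)=\frac{3+\sqrt2}{6},\quad u(c_i)=-\frac{\sqrt2}{3},\qquad D(a_i)=D(b_i)=0,\quad D(c_i)=1.
\]
Their classes are $H+\sqrt2F$ and $H-3F$. The weights of $u\cdot Z$ are $1$ and $1+\sqrt2$. The weights of $u^2\cdot Z$ are $2$ on $a_i,b_i$ and $0$ on $c_i$. Finally, $(u^3)=6+2\sqrt2$. Thus $u$ is admissible, has an atom at the origin, and satisfies $(u^2D)=0$.

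The one-dimensional fan $\gamma=u\cdot D\cdot Z$ has weight $2$ on $a_i,b_i$ and $2+3\sqrt2$ on $c_i$. For $r>0$, let $\lambda_r$ be the probability measure on the nine points $ra_i,rb_i,rc_i$ with masses proportional to these weights.

\begin{lemma}\label{lem:jensen}
If $v$ is numerically convex on a ball about $0$ containing the support of $\lambda_r$, then $\int v\,\lambda_r\ge v(0)$. Equality holds for $v=u$ and for affine $v$.
\end{lemma}
\begin{proof}
Let $w$ be admissible and homogeneous. The one-dimensional fan $w\cdot u\cdot Z$ is effective by Lemma~\ref{lem:KTaway} and Proposition~\ref{prop:calculus}(1). Since $D\ge0$, we get $\deg(w\cdot\gamma)=(D\,w\,u)\ge0$. An admissible $v$ dominates $v(0)$ plus its tangent function at $0$, which proves the inequality for such $v$. The general case follows by approximation for small $r$, and then by convexity on rays. The equality cases follow from $(u^2D)=0$ and the balancing of $\gamma$.
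\end{proof}

\subsection{Proof of Theorem~C}
Let $h$ be a potential of $\omega$ near $0$. By (G1), there is $\psi_0\in\CPSH_\omega(X)$ such that $\omega_{\psi_0}$ has PL potentials and $\psi_0+h=cg+l$ near a closed ball $\bar B$ about $0$. Choose $\epsilon,\delta>0$ with $\epsilon u+\delta<cg$ on $\partial B$. Put
\[
\psi=\max(\psi_0,\ l+\epsilon u+\delta-h)\ \text{ on }B,\qquad\psi=\psi_0\ \text{ elsewhere}.
\]
Near $0$ we have $\psi+h=l+\epsilon u+\delta$, and away from $0$ Proposition~\ref{prop:calculus}(2) applies. Hence $\psi\in\NPSH_\omega(X)$. The measure $\nu=\MA_\omega(\psi)$ is finitely supported, and $a=\nu(\{0\})>0$.

Choose $r$ so small that $\psi+h=l+\epsilon u+\delta$ on a ball containing the support of $\lambda_r$, and set
\[
\mu=\nu+a(\lambda_r-\delta_0).
\]
This is a finitely supported nonnegative measure of mass $\deg(\omega^3)$. Suppose that $\MA_\omega(\varphi)=\mu$ with $\varphi\in\NPSH_\omega(X)$, and put $f=\varphi-\psi$. Lemma~\ref{lem:jensen} gives
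\[
\int f\,(\nu-\mu)=a\Bigl(f(0)-\int f\,\lambda_r\Bigr)\le0.
\]
By Lemmas~\ref{lem:energy} and~\ref{lem:KTaway}, $\mu=\nu$. This is a contradiction.\qed

\end{document}
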